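\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Biv}{\mathbb{H}}
\newcommand{\HO}{\mathbf{H}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
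\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Coul}{\mathcal{C}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Crit}{\mathbf{Crit}}

\title[Coulomb branches and quasimaps with a pole]{Quasimap critical cohomology, Coulomb branches, and poles at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botta and Tamagni proved that the quantized Coulomb branch algebra of Braverman, Finkelberg and Nakajima acts on the Donaldson--Thomas cohomology of based quasimaps from $\PP$ to a Nakajima quiver variety. We give a short proof of this theorem, which also applies beyond quivers. We present the quasimap space as the critical locus of a potential that depends only on a finite jet at the base point $\infty$. Hecke modifications at $0$ preserve this potential, so the Coulomb branch algebra, with its original definition, acts on the vanishing cycles by convolution.
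\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper concerns the action of quantized Coulomb branch algebras \cite{BFN} on the cohomology of quasimap spaces. Such an action was predicted by Bullimore, Dimofte, Gaiotto, Hilburn and Kim \cite{BDGHK} and by Okounkov. Botta and Tamagni \cite{BT} recognized that the right coefficients are given by the Donaldson--Thomas (DT) sheaf, and they constructed the action for every Nakajima quiver variety. We give a much shorter proof of their theorem, using none of the results of \cite{BT}.

The Coulomb branch algebra is built from Hecke modifications at $0\in\PP$. The DT sheaf is the sheaf of vanishing cycles of a potential, and there is much freedom in choosing this potential. We choose one that only sees a neighborhood of $\infty$. Hecke modifications then preserve it, and convolution works for vanishing cycles just as it does for Borel--Moore homology.

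\subsection{Quasimaps and their DT sheaf}\label{ss:setup}
Let $G$ be a connected reductive group, $N$ a representation of dimension $n$, and $\mu\colon N\oplus N^*\to\mathfrak g^*$ the moment map. Put $\FY=[N/G]$ and $\FX=T^*\FY$, so that $\FX$ is the derived stack $[\mu^{-1}(0)/G]$. Fix a character of $G$ such that $G$ acts freely on the semistable locus of $\mu^{-1}(0)$, and let $X\subset\FX$ be the quotient of this locus. All Nakajima varieties with generic stability, for any quiver, are of this form. Fix $\xi\in X$ and a representative $(x,y)\in N\oplus N^*$.

Let $z$ be the coordinate on $\PP$ and $w=z^{-1}$. The space of based quasimaps $\QM=\QM^\xi(\PP,X)$ is the derived stack of maps $\PP\to\FX$ sending $\infty$ to $\xi$. It decomposes according to the degree $d\in\pi_1(G)$ of the underlying $G$-bundle $P$, and each piece $\QM_d$ is of finite type \cite[\S3.2]{CKM}. We write $N_P$ for the associated vector bundle and $\delta(d)$ for its degree, which is additive in $d$.

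We recall the definition of the DT sheaf of $\QM$ from \cite[\S1.2]{BT}. Let $D=\Spec\C[w]/w^2$ be the double point at $\infty$. Then
\begin{equation}\label{eq:lag}
\QM=\Map(\PP,\FX)\times_{\Map(D,\FX)}T_\xi X .
\end{equation}
Both factors are Lagrangian over $\Map(D,\FX)$, the first by \cite[Theorem 2.9]{Cal}, so $\QM$ is $(-1)$-shifted symplectic \cite[Theorem 2.9]{PTVV}. Let $Y$ be the derived stack of maps $\PP\to\FY$ sending $\infty$ to $x$. Serre duality gives $\LL_{\QM/Y}\simeq\TT_Y[1]$, so the pullback of $\det\LL_Y$ is a square root of $\det\LL_{\QM}$. The DT sheaf $\varphi$ is the perverse sheaf that \cite{BBDJS,BBBJ} attach to this symplectic form and this orientation.

Finally, let $T$ be a torus that acts on $N$, commuting with $G$, and rotates $\PP$ through a character. Let it act on $N^*$ so that the pairing $\langle\cdot,\cdot\rangle\,dz$ is invariant; this is the Calabi--Yau condition. We assume that $T$ fixes $\xi$.

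\subsection{The polar model and the Coulomb branch action}
Let $\Coul=\Coul^T_{G,N}$ be the quantized, flavor deformed Coulomb branch algebra. It is graded by cohomological degree and by $\pi_1(G)$. For quiver varieties, the following is the theorem that concludes \cite[\S1.4]{BT}.

\begin{thmx}\label{thm:A}
Hecke modifications at $0$ define a natural $\HO_T(\mathrm{pt})$-linear action of $\Coul$ on
\[
\bigoplus_{d\in\pi_1(G)}\HO_T(\QM_d,\varphi).
\]
An element of bidegree $(j,\gamma)$ maps $\HO^i_T(\QM_d,\varphi)$ to $\HO_T^{i+j+\delta(\gamma)}(\QM_{d+\gamma},\varphi)$. The subalgebra $\HO_{G\times T}(\mathrm{pt})$ acts by the characteristic classes of the universal bundle at $0$.
\end{thmx}

No equivariant parameter is inverted, and $\xi$ need not lie in the zero section of any polarization.

The proof uses the following model. Let $B$ be the stack of $G$-bundles on $\PP$ trivialized at $\infty$. For $k\ge0$, let $A_k$ classify a point of $B$, a section $s$ of $N_P$ with a pole of order at most $k$ at $\infty$, and a $(k+1)$-jet $\eta$ at $\infty$ of a section of $N_P^*$ with $\eta(\infty)=y$. Put
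\begin{equation}\label{eq:W}
W=\operatorname*{Res}_{w=0}\ \langle\eta,\,s-x\rangle\,\frac{dw}{w^2}.
\end{equation}
Let $B^{(k)}\subset B$ be the open substack where $H^1(\PP,N_P(k\infty))=0$.

\begin{thmx}\label{thm:B}
Over $B^{(k)}$ the stack $A_k$ is smooth, and $\QM$ is the derived critical locus of $W$ as an oriented $(-1)$-shifted symplectic stack. Over $B^{(k)}$ there is a $T$-equivariant isomorphism $\varphi\cong\phi_W\Q_{A_k}[\dim A_k]$.
\end{thmx}

We show that $\Coul$ acts on the critical cohomology of each pair $(A_k,W)$, compatibly with increasing $k$. Theorem \ref{thm:A} then follows from Theorem \ref{thm:B}.

\subsection{Related works}
The proof in \cite{BT} constructs a second version of $\Coul$ out of vanishing cycles and identifies it with the original one by dimensional reduction. This second algebra acts on a \v Cech model of $\QM$ through a chain of six morphisms. The model is compared with \eqref{eq:lag} by explicit calculations in dg algebras. Here no second algebra is needed, the action is one pullback followed by one pushforward, and its associativity is a four-line computation. The comparison with \eqref{eq:lag} comes down to Serre duality.

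The potential \eqref{eq:W} is a variant of the \v Cech potential of \cite{BT}, which is a residue at $0$ and descends in turn from Nakajima's proposal \cite{Nak}. We also follow \cite{BT} in comparing truncations by a pullback and a pushforward. The principle that $\Coul$ acts whenever the Hecke groupoid acts comes from Hilburn, Kamnitzer and Weekes \cite{HKW}; see also \cite{GK}. We implement it with the bivariant formalism of Fulton and MacPherson \cite{FM}. Proposition \ref{prop:critf} is a based version of the known description of maps into a cotangent stack \cite{GR}, \cite[Proposition 3.9]{CS}. Lemma \ref{lem:lagrange} is a version with a potential of a lemma of Kinjo \cite[\S2.1]{Kin}; see \cite{Park} for a general framework for such statements.

We do not reprove the results of \cite{BT} on Hall algebras and Yangians, nor do we compare our operators with those defined there on other ambient spaces. A Yangian action on our module can be obtained from the homomorphisms to $\Coul$ constructed in \cite[\S1.5]{BT} and \cite{JN}.

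\subsection{Structure of the paper}
In \S\ref{s:bfn} we restate the definition of $\Coul$ in bivariant terms. In \S\ref{s:model} we study the stacks $A_k$. In \S\ref{s:action} we construct the action and deduce Theorem \ref{thm:A} from Theorem \ref{thm:B}. The latter is proved in \S\ref{s:symp}, the only section that uses derived geometry.

\subsection{Conventions}
\begin{itemize}
\item Stacks are over $\C$, sheaves are constructible with rational coefficients, and functors are derived. Proper morphisms are assumed representable. We write $\omega_Z$ for the dualizing complex and $\mathbb D$ for Verdier duality.
\item In \S\S\ref{s:bfn}--\ref{s:action} stacks are classical, and all maps, sheaves and cohomology groups are $T$-equivariant.
\item The vanishing cycle functor $\phi_W$ is taken at the value $0$ and normalized to preserve perversity. It commutes with proper pushforward and smooth pullback, and it satisfies the Thom--Sebastiani theorem \cite{Mas}.
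\item By its construction \cite{BBDJS,BBBJ}, the DT sheaf of the derived critical locus of a function $W$ on a smooth stack $A$, with the orientation $\det\LL_A$, is $\phi_W\Q_A[\dim A]$, provided that $0$ is the only critical value.
\end{itemize}

\section{The BFN Coulomb branch}\label{s:bfn}

\subsection{Bivariant classes}\label{ss:biv}
For a proper morphism $p\colon Z'\to Z$ of stacks locally of finite type, put
\[
\Biv^j(Z'/Z)=\Hom(p_*\Q_{Z'},\Q_Z[j])=\HO^j_T(Z',p^!\Q_Z).
\]
These groups have three operations \cite{FM}. Let $m\colon Z''\to Z'$ be a second proper morphism.
\begin{itemize}
\item \emph{Pullback.} For any $g\colon Z_1\to Z$ and $b\in\Biv(Z'/Z)$, proper base change makes $g^*b$ an element of $\Biv(Z'\times_ZZ_1/Z_1)$.
\item \emph{Product.} For $a\in\Biv(Z''/Z')$ and $b\in\Biv(Z'/Z)$, put $a\cdot b=b\circ p_*(a)\in\Biv(Z''/Z)$.
\item \emph{Pushforward.} For $c\in\Biv(Z''/Z)$, let $m_*c\in\Biv(Z'/Z)$ be the composite of $c$ with the map $p_*\Q_{Z'}\to p_*m_*\Q_{Z''}$ given by adjunction.
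\end{itemize}
Pullback commutes with product and pushforward, again by proper base change.

\subsection{The convolution algebra}
Let $\cM=[N[[z]]/G[[z]]]$ be the stack of pairs $(P,s)$ on the formal disk at $0$. Its reduction $\cM_l$ modulo $z^l$ is a smooth stack of finite type. Recall from \cite{BFN} the space of triples
\[
\cR=\{[g,s]\in G((z))\times_{G[[z]]}N[[z]]\ :\ gs\in N[[z]]\}.
\]
For a dominant coweight $\lambda$, let $\cR_{\le\lambda}$ be its part over the corresponding Schubert variety, and put $\cH_\lambda=[G[[z]]\backslash\cR_{\le\lambda}]$. This stack classifies two points of $\cM$ with an isomorphism over the punctured disk, of relative position at most $\lambda$. The source and target maps are
\[
p,p'\colon\cH_\lambda\to\cM,\qquad p[g,s]=s,\quad p'[g,s]=gs .
\]
Each exhibits $\cH_\lambda$ as a closed substack of a fibration in Schubert varieties, so both are proper. Let $\cH_{\lambda,\nu}=\cH_\lambda\times_{p,\cM,p'}\cH_\nu$ be the stack of composable pairs, and $m\colon\cH_{\lambda,\nu}\to\cH_{\lambda+\nu}$ the composition. We view all these as stacks over $\cM$ through the source map.

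On $\cH_\lambda$ the poles of $g$ and $g^{-1}$ are bounded. For $l\gg0$ the condition $gs\in N[[z]]$ therefore depends only on $s$ modulo $z^l$, and $G[[z]]$ acts on the Schubert variety through its quotient modulo $z^l$. Hence $p$ is the base change of a proper map $\cH^l_\lambda\to\cM_l$. We put
\[
\Biv(\cH_\lambda/\cM)=\Biv(\cH^l_\lambda/\cM_l),\qquad l\gg0.
\]
Pullback identifies these groups for different $l$, since the fibers of $\cM_{l+1}\to\cM_l$ are quotients of affine spaces by unipotent groups. In the same way, $m$ and the map $\cH_\nu\to\cM_l$ induced by $p'$ descend to $\cM_{l'}$ for $l'\gg l$. Formula \eqref{eq:product} below thus involves only stacks of finite type.

\begin{lemma}\label{lem:bfn}
We have $\Coul=\varinjlim_\lambda\Biv(\cH_\lambda/\cM)$, with transition maps given by pushforward. The product of $a\in\Biv(\cH_\lambda/\cM)$ and $b\in\Biv(\cH_\nu/\cM)$ is
\begin{equation}\label{eq:product}
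a*b=m_*(p'^*a\cdot b).
\end{equation}
\end{lemma}

\begin{proof}
This is a translation of the definitions in \cite{BFN}. Since $\cM_l$ is smooth, we have $p^!\Q=\omega_{\cH^l_\lambda}[-2\dim\cM_l]$. So $\Biv(\cH_\lambda/\cM)$ is the renormalized equivariant Borel--Moore homology of $\cR_{\le\lambda}$ defined in \cite[\S2(ii)]{BFN}. The approximations used there differ from $\cH^l_\lambda$ only by unipotent groups, which do not affect cohomology.

Let $\cT_\lambda\supset\cH_\lambda$ be obtained by dropping the condition on $gs$. It is a fibration in Schubert varieties over $\cM$. The class $a$ is a cohomology class of the relative dualizing complex $\omega_{\cT_\lambda/\cM}$ with supports in $\cH_\lambda$. After dividing by the group actions, the convolution diagram \cite[(3.2)]{BFN} becomes
\[
\cT_\lambda\times\cH_\nu\longleftarrow\cT_\lambda\times_\cM\cH_\nu\xrightarrow{\ m\ }\cT_{\lambda+\nu}.
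\]
The isomorphism of \cite[Lemma 3.5]{BFN} expresses the dualizing complex of the middle term as the tensor product of the pullbacks of $\omega_{\cT_\lambda/\cM}$ and $\omega_{\cH_\nu}$. The product $a*b$ is defined by restricting $a\boxtimes b$ with supports along the left arrow, applying this isomorphism, and pushing forward along $m$. The restriction of $a$ with supports is $p'^*a$, and its tensor product with $b$ is $p'^*a\cdot b$.
\end{proof}

In particular $\cH_0=\cM$ contributes the subalgebra $\HO_{G\times T}(\mathrm{pt})$, which contains the unit. We index the $\pi_1(G)$-grading so that a modification of degree $\gamma$ adds $\gamma$ to the degree of a bundle on $\PP$.

\section{Polar model for quasimaps}\label{s:model}

\subsection{Main construction}
Write a point of $B$ as $(P,\tau)$, with $\tau$ the trivialization at $\infty$. The stack $B=\bigsqcup_dB_d$ is smooth of dimension $-\chi(\mathfrak g_P(-\infty))=0$. For a Laurent series in $w$, let $\res$ denote the coefficient of $w^1$.

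\begin{definition}
The stack $A_k$ classifies tuples $(P,\tau,s,\eta)$, where $(P,\tau)\in B$, $s\in H^0(\PP,N_P(k\infty))$, and $\eta$ is a section of $N_P^*$ modulo $w^{k+2}$ with $\eta(\infty)=y$. The potential is
\[
W=\res\,\langle\eta,s-x\rangle ,
\]
where $x$ is made into a local section by extending $\tau$ to the formal neighborhood of $\infty$.
\end{definition}

The series $\langle\eta,s-x\rangle$ is defined modulo $w^2$, so the formula makes sense. Another extension of $\tau$ replaces $x$ by $x+(\epsilon x)w+\cdots$ for some $\epsilon\in\mathfrak g$. This changes $W$ by $\langle y,\epsilon x\rangle$, which vanishes because $\mu(x,y)=0$.

Since $T$ fixes $\xi$, there is a unique homomorphism $\rho\colon T\to G$ such that each $\rho(t)t$ fixes $(x,y)$. We let $T$ act on $A_k$ through its actions on $\PP$, $N$ and $N^*$, changing $\tau$ by $\rho$. The Calabi--Yau condition says that $W$ is invariant.

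The map $A_k\to B$ is affine and of finite type. Over $B^{(k)}$ it is an affine bundle, and there Riemann--Roch gives
\begin{equation}\label{eq:dim}
\dim A_k=\delta(d)+2(k+1)n .
\end{equation}

\begin{example}
Let $G=\C^*$, $N=\C$ and $(x,y)=(0,1)$. In degree $d\ge-k$ we have $s=\sum_{j=-k}^ds_jw^j$ and $\eta=1+\sum_{i=1}^{k+1}\eta_iw^i$. For $d>0$ the potential $W=s_1+\sum_{j\le0}\eta_{1-j}s_j$ has no critical points. For $d\le0$ it is $\sum_{j\le d}\eta_{1-j}s_j$. At its critical points $s=0$ and $\eta$ is a polynomial of degree at most $-d$, that is, a global section of $N_P^*$.
\end{example}

\subsection{Changing the order of the pole}
For a stack $Z$ with a function $W$, define its critical cohomology by
\[
\HO^\phi(Z)=\HO_T(Z,\phi_W\omega_Z).
\]
It has proper pushforwards and smooth pullbacks along maps that respect the functions. From now on $V$ denotes a $T$-invariant quasi-compact open substack of some $B_d$. Put
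\begin{equation}\label{eq:Mk}
M_k(V)=\HO^\phi(A_k|_V)[-\delta(d)-2(k+1)n].
\end{equation}
Let $A_k'\subset A_{k+1}$ be the closed substack where $s$ has a pole of order at most $k$. We have maps
\[
A_k\xleftarrow{\ q\ }A_k'\xrightarrow{\ i\ }A_{k+1},
\]
where $q$ truncates $\eta$ and is an affine bundle of rank $n$. Both respect $W$, so we get a map $i_*q^*\colon M_k(V)\to M_{k+1}(V)$ of degree zero.

\begin{lemma}\label{lem:stab}
If $V\subset B^{(k)}$, then $i_*q^*$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is induced by a morphism between the direct images on $V$ of the two complexes of vanishing cycles. To check that this morphism is invertible, we may forget $T$ and pass to a smooth affine cover of $V$. There we extend $\tau$ to high order at $\infty$. Since $H^1(N_P(k\infty))=0$, taking the coefficient of $w^{-k-1}$ is a surjection $H^0(N_P((k+1)\infty))\to N$. Choose a linear splitting $e$, and write
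\[
s=s'+e(u),\qquad\eta=\eta'+vw^{k+2},\qquad(u,v)\in N\times N^*,
\]
where $s'$ has a pole of order at most $k$ and $\eta'$ is a polynomial of degree at most $k+1$. Then
\[
W(s,\eta)=W(s',\eta')+\langle v,u\rangle+\res\,\langle\eta',e(u)\rangle .
\]
The last term is linear in $u$, so a translation of $v$ absorbs it. In the resulting coordinates $A_{k+1}=A_k\times N\times N^*$, the potential is $W\boxplus\langle v,u\rangle$, the substack $A_k'$ is $\{u=0\}$, and $q$ is the projection. By Thom--Sebastiani, our morphism is the tensor product of the identity with the pushforward
\[
\HO^{\mathrm{BM}}(\{0\}\times N^*)\longrightarrow\HO(N\times N^*,\phi_{\langle v,u\rangle}\omega).
\]
This is an isomorphism of one-dimensional spaces; it is the case of a point in dimensional reduction \cite[Theorem A.1]{Dav}.
\end{proof}

Define
\[
M_d=\varprojlim_{V\subset B_d}\ \varinjlim_k\ M_k(V),
\]
where the transition maps are restriction in $V$ and $i_*q^*$ in $k$. Both limits stabilize.

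\begin{corollary}\label{cor:M}
We have $M_d\cong\HO_T(\QM_d,\varphi)$.
\end{corollary}

\begin{proof}
Each $V$ lies in $B^{(k)}$ for $k\gg0$. By Lemma \ref{lem:stab}, the inner limit is $M_k(V)$ for any such $k$. By Theorem \ref{thm:B} and \eqref{eq:dim}, this is $\HO_T(\QM_d|_V,\varphi)$, compatibly with shrinking $V$. Since $\QM_d$ is of finite type, it lies over every large enough $V$.
\end{proof}

\section{Coulomb branch action on quasimap cohomology}\label{s:action}

\subsection{Bivariant classes and critical cohomology}
Let $Z$ be a stack locally of finite type with a function $W$, and give each stack over $Z$ the pulled back function. Consider the contravariant functor
\[
\Phi_Z(K)=\HO_T(Z,\phi_W\mathbb DK).
\]
If $p\colon Z'\to Z$ is proper, then $\phi_W$ and $\mathbb D$ commute with $p_*$, so $\Phi_Z\circ p_*=\Phi_{Z'}$. In particular $\Phi_Z(p_*\Q_{Z'})=\HO^\phi(Z')$. Applying $\Phi_Z$ to the unit $\Q_Z\to p_*\Q_{Z'}$ gives the usual pushforward $p_*$. Applying it to a class $a\in\Biv^j(Z'/Z)$ gives a map of degree $j$,
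\[
a^!\colon\HO^\phi(Z)\to\HO^\phi(Z').
\]

\begin{lemma}\label{lem:formal}
For the operations of \S\ref{ss:biv} the following hold, where $g'$ denotes the base change of $g\colon Z_1\to Z$ to $Z'$.
\begin{enumerate}
\item $(a\cdot b)^!=a^!\,b^!$.
\item $(m_*c)^!=m_*\,c^!$.
\item If $g$ is proper, then $b^!\,g_*=g'_*\,(g^*b)^!$.
\item If $g$ is smooth, then $g'^*\,b^!=(g^*b)^!\,g^*$, and $g^*$ commutes with proper pushforward.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), apply $\Phi_Z$ to the definitions of $a\cdot b$ and $m_*c$. For (3), apply $\Phi_Z$ to the square expressing the naturality of $\mathrm{id}\to g_*g^*$ with respect to $b$. If $g$ is smooth, then $\phi_W\mathbb D$ commutes with $g^*$ up to a shift, so pullback is a natural transformation $\Phi_Z\to\Phi_{Z_1}\circ g^*$. Its naturality with respect to $b$ and to $\Q_Z\to p_*\Q_{Z'}$ is (4).
\end{proof}

\subsection{The action for a fixed order of pole}
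Fix $k$ and write $A=A_k$. Restricting $(P,s)$ to the formal disk at $0$ gives a map $A\to\cM$. Put
\[
A^\lambda=\cH_\lambda\times_\cM A,\qquad A^{\lambda,\nu}=\cH_{\lambda,\nu}\times_\cM A .
\]
By the Beauville--Laszlo theorem \cite{BL}, a modification of $(P,s)$ on the disk glues with the restriction of $(P,\tau,s,\eta)$ to $\PP\setminus\{0\}$ and gives a new point of $A$. So $A^\lambda$ classifies two points of $A$ identified away from $0$, in relative position at most $\lambda$. Its two projections $p,p'\colon A^\lambda\to A$ are base changes of $p,p'\colon\cH_\lambda\to\cM$, hence proper. Because $W$ is computed at $\infty$, we have
\[
W\circ p=W\circ p' .
\]
The group $\HO^\phi(A^\lambda)$ is therefore the same for both projections. For $a\in\Biv(\cH_\lambda/\cM)$, denote its pullback to $\Biv(A^\lambda/A)$ by $a$ again, and define
\begin{equation}\label{eq:action}
a*\beta=p'_*\,a^!\beta,\qquad\beta\in\HO^\phi(A).
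\end{equation}

\begin{proposition}\label{prop:action}
Formula \eqref{eq:action} makes $\HO^\phi(A)$ a module over $\Coul$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:formal}(2), the operator does not change when $\lambda$ is increased. For $\lambda=0$ both projections are the identity, so $\HO_{G\times T}(\mathrm{pt})$ acts by cup product. In particular the unit acts as the identity.

The stack $A^{\lambda,\nu}$ classifies chains $\alpha_0\dashrightarrow\alpha_1\dashrightarrow\alpha_2$ of modifications of points of $A$. The composition $m\colon A^{\lambda,\nu}\to A^{\lambda+\nu}$ forgets $\alpha_1$. Let $r\colon A^{\lambda,\nu}\to A^\lambda$ forget $\alpha_0$. Then $p'r=p'm$, and $r$ is the base change of $p'\colon A^\nu\to A$ along $p\colon A^\lambda\to A$. For $a\in\Biv(\cH_\lambda/\cM)$ and $b\in\Biv(\cH_\nu/\cM)$ we get
\begin{align*}
a*(b*\beta)=p'_*\,a^!\,p'_*\,b^!\beta
&=p'_*\,r_*\,(p'^*a)^!\,b^!\beta&&\text{by Lemma \ref{lem:formal}(3)}\\
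&=p'_*\,m_*\,(p'^*a\cdot b)^!\beta&&\text{by Lemma \ref{lem:formal}(1)}\\
&=p'_*\,\bigl(m_*(p'^*a\cdot b)\bigr)^!\beta&&\text{by Lemma \ref{lem:formal}(2)}\\
&=(a*b)*\beta .
\end{align*}
The last equality is \eqref{eq:product}, pulled back along $A\to\cM$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Corollary \ref{cor:M}, it remains to pass the operators \eqref{eq:action} to the two limits defining $M_d$. Let $a\in\Biv^j(\cH_\lambda/\cM)$, and let $\gamma\in\pi_1(G)$ be its degree.

Given $V'\subset B_{d+\gamma}$, the bundles having a modification of relative position at most $\lambda$ in $V'$ form a bounded family. Choose $V\subset B_d$ containing all of them. Then $p'^{-1}(A_k|_{V'})$ is open in $p^{-1}(A_k|_V)$ for every $k$. Inserting the restriction to this open substack between $a^!$ and $p'_*$ in \eqref{eq:action} gives maps
\[
a*\colon M_k(V)\to M_k(V').
\]
By Lemma \ref{lem:formal}(4), they are compatible with restriction in $V$ and $V'$.

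The maps $q$ and $i$ only concern the data at $\infty$. So $A_k'$ has Hecke correspondences too, and $q$ and $i$ form Cartesian squares with both $p$ and $p'$. By Lemma \ref{lem:formal}(4), the operator $a*$ commutes with $q^*$. By Lemma \ref{lem:formal}(3) and the functoriality of pushforward, it commutes with $i_*$. We obtain an $\HO_T(\mathrm{pt})$-linear map
\[
a*\colon M_d\to M_{d+\gamma},
\]
which has degree $j+\delta(\gamma)$ by \eqref{eq:Mk}.

The identity $a*(b*\beta)=(a*b)*\beta$ can be checked over one open substack $V''$ at a time. Choose $V'$ for $a$ and $V''$ as above, then choose $V$ for $b$ and $V'$, large enough to serve also for $a*b$ and $V''$. Represent $\beta$ in some $M_k(V)$. The computation in Proposition \ref{prop:action} now applies, because each of its steps commutes with restriction to open substacks. The action of $\HO_{G\times T}(\mathrm{pt})$ was also determined there.\qed

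\section{Derived symplectic geometry of the polar model}\label{s:symp}

We prove Theorem \ref{thm:B} by showing that $\QM$ and the critical locus of $W$ are both the critical locus of one function $f$ on the derived stack $Y$ of based maps to $\FY$.

\subsection{Derived critical loci}
Let $g$ be a function on a derived stack and $h$ a nullhomotopy of the $1$-form $dg$. The closed $2$-form $d(dg)$ then has two nullhomotopies, the canonical one and $dh$. Together they form a $(-1)$-shifted closed $2$-form, which we denote by $\Omega(g,h)$.

For a function $g$ on a derived Artin stack $S$, the derived critical locus $\Crit(g)$ is the intersection of the graph of $dg$ with the zero section of $T^*S$. It classifies maps $Z\to S$ together with a nullhomotopy of $dg$ as a section of $\LL_S|_Z$. Its symplectic form is $\Omega(g,h)$, where $h$ is the image of the tautological nullhomotopy in $\LL_{\Crit(g)}$. Its canonical orientation is $\det\LL_S$, through the triangle
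\[
\LL_S\to\LL_{\Crit(g)}\to\TT_S[1].
\]
Here and below we omit pullbacks from the notation.

The sign of the form on a Lagrangian intersection depends on the order of the two Lagrangians. We order them in \eqref{eq:lag} so that no sign appears below. The other order replaces $W$ by $-W$ throughout the paper.

\subsection{The intrinsic symplectic structure}
Restriction to $D$ maps $Y$ to the tangent stack $T_x\FY=[N/\mathfrak g]$. As $\mu(x,y)=0$, the covector $y$ is a linear function on $T_x\FY$. Let $f$ be its pullback to $Y$. Explicitly, if $s=x+s_1w+\cdots$, then $f=\langle y,s_1\rangle$.

\begin{proposition}\label{prop:critf}
There is an equivalence $\QM\simeq\Crit(f)$ of oriented $(-1)$-shifted symplectic stacks over $Y$.
\end{proposition}

\begin{proof}
We first identify the stacks. Let $Z$ be a derived affine scheme over $Y$, with corresponding map $u\colon Z\times\PP\to\FY$. All constructions below are functorial in $Z$. Put $L=u^*\LL_\FY$ and $F=\LL_Y|_Z$. Then $F^\vee=R\Gamma(\PP,L^\vee(-\infty))$, and dualizing the evaluation of sections gives a map
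\[
c\colon L\to F\boxtimes\cO(-\infty).
\]
Trivialize the fiber of $\cO(-\infty)$ at $\infty$ by $w$. Restriction to $\infty$ gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
R\Gamma(\PP,L)\arrow[r]\arrow[d,"c"']&L|_\infty\arrow[d,"c_\infty"]\\
0=F\otimes R\Gamma(\PP,\cO(-\infty))\arrow[r]&F .
\end{tikzcd}
\end{equation}
The induced map between the fibers of the rows is
\[
R\Gamma(\PP,L(-\infty))\to F\otimes R\Gamma(\PP,\cO(-2\infty))=F[-1].
\]
Since $\cO(-2\infty)$ is the canonical bundle, this is the Serre duality isomorphism. So \eqref{eq:square} is Cartesian.

The map $c_\infty$ is the codifferential of $Y\to T_x\FY$, so $c_\infty(y)=df$. A lift of $u$ to $\FX=T^*\FY$ based at $\xi$ is a section $\alpha$ of $L$ with value $y$ at $\infty$. By \eqref{eq:square}, this is the same as a nullhomotopy of $df$ in $F$. Hence $\QM\simeq\Crit(f)$. On relative tangent complexes over $Y$ this equivalence is Serre duality, so it matches the orientations.

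Next we compute the form given by \eqref{eq:lag}. The symplectic form on $\Map(D,\FX)$ is obtained by pulling back the form of $\FX$ along the universal map and applying $\res\colon\Gamma(\cO_D)\to\C$. The isotropic structure on $\Map(\PP,\FX)$ is obtained in the same way from the nullhomotopy of the composite
\begin{equation}\label{eq:boundary}
R\Gamma(\PP,\cO)\to\Gamma(\cO_D)\xrightarrow{\ \res\ }\C .
\end{equation}
These operations commute with the de Rham differential \cite{PTVV,Cal}, and the form of $\FX$ is $d\theta$ for the Liouville form $\theta$. Applying them to $\theta$ gives a $1$-form $\theta_D$ on $\Map(D,\FX)$ and a nullhomotopy $h$ of its pullback to $\Map(\PP,\FX)$. The symplectic form is then $d\theta_D$ and the isotropic structure is $dh$.

If $\theta=\sum p_i\,dq_i$ in local coordinates $q_i$ on $X$, then $\theta_D=\sum(p_i\,d\dot q_i+\dot p_i\,dq_i)$ on $TX$. So $\theta_D$ restricts on $T_\xi X$ to the differential of the linear function $\theta_\xi$, whose pullback to $\QM$ is $f$. As $T_\xi X$ is a smooth scheme, its spaces of unshifted forms are discrete. Its isotropic structure is therefore unique, and equals the canonical nullhomotopy of $d(d\theta_\xi)$. It follows that the form of $\QM$ is $\Omega(f,h)$.

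It remains to see that $h$ is the tautological nullhomotopy. For the lift given by $\alpha$, the component along $Z$ of the pullback of $\theta$ is the image of $c(\alpha)$ under $F\boxtimes\cO(-\infty)\to\LL_Z\boxtimes\cO$. Thus $h$ is obtained from $c(\alpha)$ by means of a nullhomotopy of
\[
\res\colon R\Gamma(\PP,\cO(-\infty))\to\C,
\]
namely the one induced by \eqref{eq:boundary}. By \eqref{eq:square}, the tautological nullhomotopy is also obtained from $c(\alpha)$ by means of a nullhomotopy of this map. Its source is zero, so its space of nullhomotopies is contractible, and the two agree.
\end{proof}

\subsection{Lagrange multipliers}
Let $U$ be a smooth stack, $E$ a vector bundle on $U$, and $A\to U$ a torsor under $E^\vee$. Let $W$ be a function on $A$ that is affine along the fibers, so that
\begin{equation}\label{eq:affine}
W(\eta+e)=W(\eta)+\langle e,\sigma\rangle,\qquad e\in E^\vee,
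\end{equation}
for a section $\sigma$ of $E$. Let $S$ be the derived zero locus of $\sigma$, and put $A_S=A\times_US$. The fiberwise affine functions on $A$ form an extension of $E$ by $\cO_U$. So the nullhomotopy of $\sigma$ on $S$ identifies $W|_{A_S}$ with the pullback of a function $g$ on $S$.

\begin{lemma}\label{lem:lagrange}
There is an equivalence $\Crit(W)\simeq\Crit(g)$ of oriented $(-1)$-shifted symplectic stacks over $U$.
\end{lemma}

\begin{proof}
Since $A_S$ is a fiber product, the following square of complexes on $A_S$ is both a pushout and a pullback:
\[
\begin{tikzcd}
\LL_U\arrow[r]\arrow[d]&\LL_A\arrow[d]\\
\LL_S\arrow[r]&\LL_{A_S}.
\end{tikzcd}
\]
The identification $W\simeq g$ therefore gives a common lift $\kappa\in\Gamma(A_S,\LL_U)$ of $dW$ and $dg$. Let $Z\to A_S$ classify nullhomotopies of $\kappa$. Such a nullhomotopy gives nullhomotopies of $dW$ in $\LL_A$ and of $dg$ in $\LL_S$, which agree in $\LL_{A_S}$. So we have maps
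\[
\Crit(W)\longleftarrow Z\longrightarrow\Crit(g),
\]
and the two symplectic forms have the same pullback to $Z$.

In the triangle $\LL_U\to\LL_A\to E$, the section $dW$ maps to $\sigma$. A nullhomotopy of $dW$ thus consists of a nullhomotopy of $\sigma$, which gives a point of $A_S$, and a nullhomotopy of the resulting lift $\kappa$. So the left map is an equivalence.

By the triangle $E^\vee\xrightarrow{d\sigma}\LL_U\to\LL_S$, the lifts of $dg$ to $\LL_U$ form an $E^\vee$-torsor over $S$. Differentiating \eqref{eq:affine} gives $\kappa(\eta+e)=\kappa(\eta)+\langle e,d\sigma\rangle$, so $\kappa$ identifies $A_S$ with this torsor. A lift of $dg$ together with a nullhomotopy of that lift is the same as a nullhomotopy of $dg$. So the right map is an equivalence.

Finally, the maps $\LL_U\to\LL_{A_S}\to\LL_Z$ filter $\LL_Z$ with graded pieces
\[
\LL_U,\qquad E\oplus E^\vee[1],\qquad\TT_U[1].
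\]
The triangle defining the orientation of $\Crit(W)$ groups $\LL_U$ with $E$, and the one for $\Crit(g)$ groups $\LL_U$ with $E^\vee[1]$. Both orientations are therefore the line bundle $\det\LL_U\otimes\det E$. The two identifications of its square with $\det\LL_Z$ come from this filtration, and differ at most by a sign depending on the ranks. Multiplication by a square root of this sign is an isomorphism between them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We work over $B^{(k)}$. Let $U$ be the vector bundle with fibers $H^0(N_P(k\infty))$. Let $E$ be the vector bundle on $U$ with fibers $N_P(k\infty)/N_P(-\infty)$, and let $\sigma$ be its section $s-x$. The exact sequence
\[
0\to N_P(-\infty)\to N_P(k\infty)\to N_P(k\infty)/N_P(-\infty)\to0
\]
and the vanishing of $H^1(N_P(k\infty))$ identify the derived zero locus of $\sigma$ with the fiber of $R\Gamma(\PP,N_P)\to N$ over $x$. This fiber is $Y$.

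The pairing $\res\langle\cdot,\cdot\rangle$ identifies $E^\vee$ with $N_P^*(-\infty)/N_P^*(-(k+2)\infty)$. So $A_k\to U$ is an $E^\vee$-torsor, and $W$ satisfies \eqref{eq:affine}. Where $\sigma=0$ we have $s-x=s_1w+\cdots$, and so $W=\langle y,s_1\rangle=f$. This equality also holds on the derived zero locus. Indeed, $\sigma$ and $W$ are pulled back from the smooth stack of jets of $(P,\tau,s,\eta)$ at $\infty$, where $\sigma$ is transverse to the zero section.

Lemma \ref{lem:lagrange} and Proposition \ref{prop:critf} now give equivalences of oriented $(-1)$-shifted symplectic stacks
\[
\Crit(W)\simeq\Crit(f)\simeq\QM .
\]
The function $W$ is locally constant on its critical set, and rotating $\PP$ rescales it, so $0$ is its only critical value. Hence $\varphi\cong\phi_W\Q_{A_k}[\dim A_k]$. The embedding of $\QM$ in $A_k$ is $T$-equivariant by construction. Since $T$ is connected, every isomorphism between $T$-equivariant perverse sheaves is equivariant. This proves Theorem \ref{thm:B}, and with it Theorem \ref{thm:A}.\qed

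\begin{remark}
The $\Coul$-module $\bigoplus_dM_d$ involves no auxiliary choices. Corollary \ref{cor:M} identifies it with DT cohomology using one large $k$ for each $d$, and the result is independent of $k$ up to a sign on each connected component of $\QM$. Indeed, $i_*q^*$ comes from a morphism of perverse sheaves on $\QM$. By the proof of Lemma \ref{lem:stab}, this morphism is locally the Thom--Sebastiani isomorphism for adding a nondegenerate quadratic form. Up to sign, these are the isomorphisms that glue $\varphi$ \cite[\S5]{BBDJS}. The same ambiguity of sign is present whenever two orientations are identified.
\end{remark}

\begin{remark}
The truncated \v Cech models of \cite{BT} also have the form considered in Lemma \ref{lem:lagrange}. There $\sigma$ is the \v Cech differential of $N_P$, its zero locus is open in $Y$, and the induced function is $f$. So the argument above also identifies their vanishing cycles with $\varphi$. This is the isomorphism displayed in the statement of Theorem \ref{thm:A} in \cite{BT}.
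\end{remark}

\end{document}
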